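\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}

\title[Dihedral group determinants]{Dihedral group determinants and Wolstenholme primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boerkoel and Pinner gave necessary conditions for an integer to be a group determinant of the dihedral group of order $2p^k$, with $p$ an odd prime.
We prove that for $k=2$ these conditions are sufficient if and only if $p$ is not a Wolstenholme prime.
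The same is true for every $k\geq 3$ when the Iwasawa invariant $\lambda_p$ is at most $p-3$, as it is for all regular primes and all $p<2^{31}$.
The first failure is therefore at $p=16843$.
Under the same hypotheses we find exactly which values are missing for a Wolstenholme prime.
We also determine the integer group determinants of every dihedral $2$-group.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

For a finite group $G$ and an element $y=\sum_{g\in G}a_gg$ of $\Z[G]$, let
\[
\mathcal D(y)=\det\,(a_{gh^{-1}})_{g,h\in G},\qquad \cS(G)=\{\mathcal D(y)\;:\;y\in\Z[G]\}.
\]
Taussky-Todd's problem, posed in 1977, asks for a description of the set $\cS(G)$.
The answer is known for the groups of order less than $20$ (see \cite{PinnerSmyth} and the references in \cite{PPS}) and for a few infinite families.
These include the cyclic groups of order $p$ and $2p$, treated by Laquer \cite{Laquer} and Newman \cite{Newman1}, and the dihedral groups of order $2p$ and $4p$, treated by Mahoney \cite{Mahoney} and by Boerkoel and Pinner \cite{BP}.
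Recent work on $p$-groups can be found in \cite{MPelem,Panraksa}.

Elements of higher prime power order bring in the arithmetic of cyclotomic fields.
For the cyclic group of odd order $p^k$, a determinant divisible by $p$ is divisible by $p^{k+1}$, and the multiples of $p^{2k}$ are easy to construct \cite{Newman1}.
Newman \cite{Newman2} found that $p^3$ does not occur when $k=2$ and $p\geq5$.
Mossinghoff and Pinner \cite{MP} proved that for $k\geq 3$ none of $p^{k+1},\ldots,p^{2k-1}$ occurs.

We consider the dihedral group
\[
D_{2n}=\langle X,Y\;:\;X^n=Y^2=1,\;YXY=X^{-1}\rangle
\]
with $n$ a prime power.
Its group matrix consists of four commuting circulant blocks, so that (see \cite{BP})
\begin{equation}\label{detform}
\mathcal D\bigl(f(X)+Yg(X)\bigr)=M_n(ff^*-gg^*),\qquad M_n(F):=\prod_{z^n=1}F(z),
\end{equation}
where $f^*(x)=f(x^{-1})$.
For an odd prime $p$, Boerkoel and Pinner showed that $\cS(D_{2p^k})$ is contained in
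\[
\cA(p^k):=\{0\}\cup\{2^ap^bm\;:\;\gcd(m,2p)=1,\;\;a=0\text{ or }a\geq2,\;\;b=0\text{ or }b\geq 2k+1\}.
\]
Elementary constructions give the values with $b=0$ or $b\geq 3k$, which is enough when $k=1$.
For $k=2$ they closed the gap for $p=3$, $5$ and $7$.
To our knowledge the range $2k+1\leq b<3k$ has remained open in all other cases.

We show that the answer depends on a single Bernoulli number.
A prime $p\geq5$ is a \textit{Wolstenholme prime} if it divides the numerator of $B_{p-3}$, or equivalently if $\binom{2p-1}{p-1}\equiv1\bmod p^4$.
The only ones below $10^{11}$ are $16843$ and $2124679$ \cite{BHMT}.
We write $\lambda_p$ for the Iwasawa $\lambda$-invariant of the cyclotomic $\Z_p$-extension of the $p$th cyclotomic field.
Here $\Z_p$ always denotes the $p$-adic integers.

\begin{theorem}\label{thmOdd}
Let $p$ be an odd prime and $k\geq2$, and suppose that
\begin{equation}\label{hyp}
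k=2\qquad\text{or}\qquad\lambda_p\leq p-3.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $p$ is not a Wolstenholme prime, then $\cS(D_{2p^k})=\cA(p^k)$.
\item If $p$ is a Wolstenholme prime, then $\cS(D_{2p^k})$ contains all the elements of $\cA(p^k)$ other than those with $b=2k+1$.
\end{enumerate}
\end{theorem}

Regular primes have $\lambda_p=0$.
For $p<2^{31}$, Hart, Harvey and Ong \cite{HHO} verified that $\lambda_p$ equals the index of irregularity, which is at most $(p-3)/2$.
So \eqref{hyp} holds for these primes and every $k$.
No odd prime with $\lambda_p>p-3$ is known, but we cannot remove the hypothesis when $k\geq3$.

To describe the remaining values we need some notation.
Set
\[
\omega_i=\exp\bigl(2\pi\sqrt{-1}/p^i\bigr),\qquad \tau_i=2-\omega_i-\omega_i^{-1},\qquad \cO_i=\Z[\tau_i].
\]
Then $\cO_i$ is the ring of integers of the maximal real subfield of $\Q(\omega_i)$, and $\tau_i$ generates its only prime above $p$.
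We write $N_i$ for the norm from $\cO_i$ to $\Z$, so that $N_i(\tau_i)=p$, and $\Nm$ for the norm from $\cO_{i+1}$ to $\cO_i$.
Suppose that $\alpha=A(\omega_1)$ is prime to $p$, with $A\in\Z[x+x^{-1}]$.
For even $r$ with $2\leq r\leq p-3$, let $\kappa_r(\alpha)$ be the residue mod $p$ of the coefficient of $t^r$ in $\log\bigl(A(e^t)/A(1)\bigr)$.
Up to a factorial these are Kummer's logarithmic derivatives, and they depend only on $\alpha\bmod p$.

\begin{theorem}\label{thmWol}
Let $p$ be a Wolstenholme prime, $k\geq2$ and $p\nmid m$.
\begin{enumerate}[label=(\alph*)]
\item\label{Wa}
If $p^{2k+1}m\in\cS(D_{2p^k})$, then
\begin{equation}\label{simple}
m=m_0N_1(\alpha)^2,\qquad m_0\not\equiv2\bmod4,\qquad\kappa_{p-3}(\alpha)\neq0,
\end{equation}
for some $m_0\in\Z$ and $\alpha\in\cO_1$.
Moreover $q^2\mid m$ for some prime $q\equiv\pm1\bmod p$.
In particular $p^{2k+1}\notin\cS(D_{2p^k})$.
\item\label{Wb}
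Assume \eqref{hyp}.
Then $p^{2k+1}m\in\cS(D_{2p^k})$ if and only if
$m=m_0\prod_{i=1}^kN_i(\alpha_i)^2$
for some integer $m_0\not\equiv2\bmod 4$ and some $\alpha_i\in\cO_i$ with
\begin{equation}\label{chain}
\tau_1^{(p-3)/2}\parallel\alpha_1-\Nm\alpha_2,\qquad\alpha_i\equiv\Nm\alpha_{i+1}\bmod p\quad(2\leq i<k).
\end{equation}
\item\label{Wc}
Assume \eqref{hyp}, and suppose that $p$ divides none of $B_2,B_4,\ldots,B_{p-5}$.
Then \eqref{simple} is necessary and sufficient.
\end{enumerate}
\end{theorem}

Together the two theorems describe $\cS(D_{2p^2})$ for every odd prime $p$.
They also show that for $p<2^{31}$ and $k\geq 2$ we have $\cS(D_{2p^k})=\cA(p^k)$ exactly when $p$ is neither $16843$ nor $2124679$.

The obstruction in Theorem~\ref{thmWol} comes from comparing the values of a polynomial at $\omega_1$ and $\omega_2$ modulo $p$, using a congruence that all units satisfy.
This technique is Newman's \cite{Newman2}, and it was extended to non-units in \cite{MP}.
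Their congruences come from complex conjugation and give no information about real numbers.
Ours rests on a theorem of Kurihara \cite{Kurihara}.
For the constructions we use Leopoldt's formula for $L_p(1,\chi)$ to show that certain $p$-adic numbers are logarithms of limits of cyclotomic units, whether or not $p$ is regular.

For the dihedral group of order $2^{k+1}\geq 8$, Boerkoel and Pinner found the odd determinants.
They showed that the even ones are multiples of $2^{2k+4}$ and include the multiples of $2^{3k+3}$, and they settled the orders $8$ and $16$.
We close this gap as well.

\begin{theorem}\label{thmTwo}
For every $k\geq2$ we have $\cS(D_{2^{k+1}})=(1+4\Z)\cup2^{2k+4}\Z$.
\end{theorem}

The main input here is the theorem of Fr\"ohlich, Keating and Wilson \cite{FKW} that the kernel group of $\Z[D_{2^{k+1}}]$ is trivial.
Keating \cite{Keating} proved the analogue for regular odd primes, and this offers another route to the regular case of Theorem~\ref{thmOdd}.

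Finally, with no hypothesis on $p$ we can replace the elementary bound $3k$ by $2k$ plus a constant.

\begin{proposition}\label{propAll}
For each odd prime $p$ there is a constant $c(p)$ such that, for all $k\geq 1$, every element of $\cA(p^k)$ with $b\geq2k+c(p)$ lies in $\cS(D_{2p^k})$.
\end{proposition}

We prove Theorem~\ref{thmOdd} and Proposition~\ref{propAll} in Section~\ref{secOdd}, Theorem~\ref{thmWol} in Section~\ref{secWol}, and Theorem~\ref{thmTwo} in Section~\ref{secTwo}.

\section{Proof of Theorem~\ref{thmOdd} and Proposition~\ref{propAll}}\label{secOdd}

In this section and the next, $p$ is odd.
Put $\tau=2-x-x^{-1}$, so that $\Z[\tau]$ is the ring of integer Laurent polynomials $F$ with $F^*=F$.
We always regard its elements as functions of $x$.
For odd $\ell>0$ let
\[
\gamma_\ell(x)=\sum_{|a|<\ell/2}x^a=x^{-(\ell-1)/2}\,\frac{1-x^\ell}{1-x}\in\Z[\tau].
\]
Then $\gamma_\ell(1)=\ell$, and $\gamma_\ell(\omega_i)$ is a unit of $\cO_i$ when $p\nmid\ell$.
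We also set $\Psi(x)=\gamma_p(x^p)$, which has
\[
\Psi(1)=\Psi(\omega_1)=p,\qquad\Psi(\omega_2)=0.
\]
The first lemma reduces the problem to one about symmetric circulants.

\begin{lemma}\label{lemSym}
For odd $n$ we have
\[
\cS(D_{2n})=\{M_n(F)\;:\;F\in\Z[\tau],\;\;F(1)\not\equiv2\bmod4\}.
\]
\end{lemma}

\begin{proof}
One inclusion follows from \eqref{detform}, since $f(1)^2-g(1)^2\not\equiv2\bmod4$.
For the other we work in $\Z[x]/(x^n-1)$.
Take $d=1$ if $F(1)$ is odd and $d=1+x$ if $4\mid F(1)$.
Then $F-dd^*$ is symmetric with an even value at $1$.
As $n$ is odd its constant coefficient is even, and so $F-dd^*=h+h^*$ for some $h$.
In the second case $h(1)$ is even, and $\Z[x]/(x^n-1,1+x)=\Z/2\Z$.
Hence in both cases $h=d^*g$ for some $g$, and $f=d+g$ satisfies $ff^*-gg^*=F$.
\end{proof}

For $F\in\Z[\tau]$ we have
\begin{equation}\label{factor}
M_{p^k}(F)=F(1)\prod_{i=1}^kN_i\bigl(F(\omega_i)\bigr)^2,\qquad F(\omega_i)\equiv F(1)\bmod\tau_i.
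\end{equation}
So $p$ divides either all of these factors or none, which recovers the inclusion $\cS(D_{2p^k})\subseteq\cA(p^k)$.
The factor $F(1)$ can be adjusted by a standard device, used for example in \cite{Newman1,MP}.

\begin{lemma}\label{lemAdjust}
Suppose that $F\in\Z[\tau]$ has $F(1)\equiv wp^j\bmod p^k$, with $j\geq0$ and $p\nmid w$.
Then for every $m_0\not\equiv2\bmod4$ with $p\nmid m_0$,
\[
p^jm_0\prod_{i=1}^kN_i\bigl(F(\omega_i)\bigr)^2\in\cS(D_{2p^k}).
\]
\end{lemma}

\begin{proof}
Choose an odd $\ell>0$ with $\ell w\equiv m_0\bmod p^k$.
For a suitable integer $c$ the polynomial $\gamma_\ell F+c\gamma_{p^k}$ takes the value $p^jm_0$ at $1$.
Its value at $\omega_i$ is a unit times $F(\omega_i)$ for $1\leq i\leq k$.
Now apply Lemma~\ref{lemSym} and \eqref{factor}.
\end{proof}

We next pass to the $p$-adic numbers.
Fix an embedding of $\overline{\Q}$ in $\overline{\Q}_p$.
Let $v$ be the valuation with $v(p)=1$, and let $\log$ be the $p$-adic logarithm with $\log p=0$.
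Write $L_p(s,\chi)$ for the Kubota--Leopoldt $p$-adic $L$-function.

\begin{lemma}\label{lemNu}
There is a least integer $\nu=\nu(p)\geq0$ such that
\[
v\bigl(L_p(1,\chi)\bigr)\leq\frac{\nu}{p-1}
\]
for all even characters $\chi$ of conductor $p^i$ with $i\geq2$.
If $\lambda_p\leq p-3$, then $\nu\leq p-3$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ agrees on the $(p-1)$th roots of unity in $\Z_p$ with the $r$th power map, where $r$ is even and $0\leq r\leq p-3$.
By Iwasawa's construction \cite[Thm.~7.10]{Washington},
\begin{equation}\label{iwasawa}
L_p(1,\chi)=f_r(T_\chi),\qquad T_\chi=(1+p)\chi(1+p)^{-1}-1,
\end{equation}
with $f_r$ depending only on $r$.
Here $v(T_\chi)=1/\phi(p^{i-1})$.
The function $f_0(T)$ is a unit of $\Z_p[[T]]$ divided by $T-p$ \cite[Lem.~7.12]{Washington}, so the valuation is negative when $r=0$.

For $r\neq0$, the Ferrero--Washington theorem \cite{FW} says that $f_r$ is a unit of $\Z_p[[T]]$ times a distinguished polynomial, say of degree $d_r$.
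The sum of the $d_r$ is the minus part of $\lambda_p$ \cite[\S7.3]{Washington}, so $d_r\leq\lambda_p$.
Whenever $d_r<\phi(p^{i-1})$ the leading term dominates, and
\[
v\bigl(L_p(1,\chi)\bigr)=\frac{d_r}{\phi(p^{i-1})}\leq\frac{\lambda_p}{p-1}.
\]
This covers every $\chi$ if $\lambda_p\leq p-3$.
In general it covers all but finitely many $\chi$, and for those we have $L_p(1,\chi)\neq0$ by Brumer's theorem \cite[Cor.~5.30]{Washington}.
\end{proof}

Let $A_i=\Z_p[\omega_i]$, $A_i^+=\Z_p[\tau_i]$ and $\varpi=1-\omega_1$.
We call an element of $A_i$ \textit{real} if it lies in $A_i^+$, that is, if it is fixed by $\omega_i\mapsto\omega_i^{-1}$.
For $i\geq2$ let $W_i$ be the $\Z_p$-span of the primitive $p^i$th roots of unity.
Since $1,\omega_i,\ldots,\omega_i^{p-1}$ is a basis of $A_i$ over $A_{i-1}$, we have
\begin{equation}\label{decomp}
A_i=A_1\oplus W_2\oplus\cdots\oplus W_i.
\end{equation}
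This is a decomposition of $A_1$-modules, and the components of a real element are real.

Let $\cE_i$ be the closure of $\cO_i^\times$ in $(A_i^+)^\times$, so that $\cE_1\subseteq\cE_2\subseteq\cdots$.
The group $\log\cE_i$ is compact, and is therefore a $\Z_p$-module.
The kernel of $\log$ on $(A_i^+)^\times$ consists of the $(p-1)$th roots of unity.
These lie in $\cE_i$, being the limits of the sequences $\gamma_\ell(\omega_i)^{p^s}$.
Hence
\begin{equation}\label{logtest}
u\in\cE_i\iff\log u\in\log\cE_i\qquad\text{for }u\in(A_i^+)^\times.
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{lemLog}
If $i\geq2$ and $e>\nu$ is an integer, then every real element of $\varpi^eW_i$ lies in $\log\cE_i$.
\end{lemma}

\begin{proof}
Let $h$ be such an element.
For $p\nmid a$ let $\sigma_a$ be the automorphism $\omega_i\mapsto\omega_i^a$.
For $y\in\Q_p(\omega_i)$ and a character $\chi$ mod $p^i$, put
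\[
\langle y,\chi\rangle=\sum_{a\in(\Z/p^i\Z)^\times}\chi(a)^{-1}\sigma_a(y).
\]
These sums determine $y$, and $\langle\sigma_ay,\chi\rangle=\chi(a)\langle y,\chi\rangle$.
As $i\geq2$, the Gauss sum $\langle\omega_i,\chi\rangle$ is nonzero exactly when $\chi$ is primitive.
Thus $\langle h,\chi\rangle=0$ unless $\chi$ lies in the set $\mathcal X$ of primitive even characters mod $p^i$.
For $\chi\in\mathcal X$, Leopoldt's formula \cite[Thm.~5.18]{Washington} reads
\begin{equation}\label{leopoldt}
\langle\log(1-\omega_i),\chi\rangle=-\langle\omega_i,\chi\rangle L_p(1,\chi).
\end{equation}

If $p\nmid a$, then $\chi(a+sp^{i-1})=\chi(a)\zeta_a^s$, where $\zeta_a=\chi(1+a^{-1}p^{i-1})$ is a $p$th root of unity.
Expanding $\varpi^e=(1-\omega_i^{p^{i-1}})^e$ therefore gives
\[
\langle\varpi^e\omega_i^a,\chi\rangle=\chi(a)(1-\zeta_a)^e\langle\omega_i,\chi\rangle.
\]
It follows that the numbers
\[
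w(\chi):=-\frac{\langle h,\chi\rangle}{\langle\omega_i,\chi\rangle L_p(1,\chi)},\qquad\chi\in\mathcal X,
\]
have valuation at least $(e-\nu)/(p-1)\geq v(\varpi)$.
By the same formula and \eqref{iwasawa}, they lie in $\Q_p(\omega_{i-1})$, and $w(\sigma\circ\chi)=\sigma(w(\chi))$ for every automorphism $\sigma$ of that field over $\Q_p$.
These automorphisms permute $\mathcal X$ freely.
So in
\[
c_a:=\frac1{\phi(p^i)}\sum_{\chi\in\mathcal X}w(\chi)\chi(a)^{-1}
\]
the sum over $\chi$ is a sum of traces, from $\Q_p(\omega_{i-1})$ to $\Q_p$, of elements of $\varpi A_{i-1}$.

The trace of a $p^{i-1}$th root of unity $\zeta$ is $-p^{i-2}\bmod p^{i-1}$ if $\zeta^p=1$, and is zero otherwise.
Thus $\Tr(\varpi\zeta)\equiv0\bmod p^{i-1}$, and we conclude that $c_a\in\Z_p$.

By orthogonality, $\sum_ac_a\chi(a)$ equals $w(\chi)$ for $\chi\in\mathcal X$ and vanishes for all other $\chi$.
In particular $\sum_ac_a=0$.
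Comparing the sums $\langle\,\cdot\,,\chi\rangle$ by means of \eqref{leopoldt}, and choosing odd positive representatives $a$, we obtain
\[
h=\sum_ac_a\log(1-\omega_i^a)=\sum_ac_a\log\gamma_a(\omega_i)\in\log\cE_i.\qedhere
\]
\end{proof}

Lemma~\ref{lemLog} says nothing about the component in $A_1$.
We can remove that component at all the levels $i$ at once, using a single polynomial.

\begin{lemma}\label{lemLift}
Let $j\geq1$ satisfy $j(p-1)>\nu$.
Suppose that $F_0\in\Z[\tau]$ and that $\beta_i\in\cO_i$ are nonzero elements with
\[
F_0(\omega_i)/\beta_i\in\cE_i\cdot(1+p^jA_i^+),\qquad1\leq i\leq k.
\]
Then there is an $F\in\Z[\tau]$ such that $F(\omega_i)/\beta_i\in\cO_i^\times$ for $1\leq i\leq k$, and $F(1)\equiv wF_0(1)\bmod p^k$ for some $w$ prime to $p$.
\end{lemma}

\begin{proof}
Evaluation at $\omega_1,\ldots,\omega_k$ embeds $R:=\Z[\tau]/(\gamma_{p^k})$ in $\prod_i\cO_i$.
Given $y_i\in\cO_i$, Fourier inversion shows that the symmetric polynomial
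\[
\sum_{|a|<p^k/2}\;\sum_{i=1}^k\Tr_{\Q(\omega_i)/\Q}(y_i\omega_i^{-a})\,x^a
\]
takes the value $p^ky_i$ at $\omega_i$.
Hence $p^k\prod_i\cO_i\subseteq R$.
For $R_p=R\otimes\Z_p\subseteq\prod_iA_i^+$ it follows that
\begin{equation}\label{conductor}
R=R_p\cap\prod_i\cO_i,\qquad p^k\prod_iA_i^+\subseteq R_p.
\end{equation}

Write $\beta_i/F_0(\omega_i)\in\cE_i\exp(h_i)$ with $h_i\in p^jA_i^+$.
Consider
\[
\rho(x)=\sum_{s=1}^k\rho_s\bigl(x^{p^{s-1}}\bigr),\qquad\rho_s\in\sum_{a=1}^{(p-1)/2}p^j\Z_p\,(x^a+x^{-a}).
\]
In \eqref{decomp} the $A_1$-component of $\rho(\omega_i)$ is $\rho_i(\omega_1)+\sum_{s>i}\rho_s(1)$.
The numbers $\omega_1^a+\omega_1^{-a}$ with $1\leq a\leq (p-1)/2$ form a $\Z_p$-basis of $A_1^+$.
So we can choose $\rho_k,\ldots,\rho_1$ in turn to make the $A_1$-component of $h_i-\rho(\omega_i)$ vanish for every $i$.
The other components are real and divisible by $\varpi^{j(p-1)}$, so $h_i-\rho(\omega_i)\in\log\cE_i$ by Lemma~\ref{lemLog}.
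Then \eqref{logtest} gives
\[
\beta_i=u_iF_0(\omega_i)\exp\bigl(\rho(\omega_i)\bigr),\qquad u_i\in\cE_i.
\]

The series $\exp(\rho)$ converges to an element of $1+pR_p$.
Choose $\varepsilon_i\in\cO_i^\times$ with $\varepsilon_iu_i\equiv1\bmod p^{k+1}$.
By \eqref{conductor} the tuple $(\varepsilon_iu_i)_i$ also lies in $1+pR_p$, and so
\[
(\varepsilon_i\beta_i)_i=F_0U\qquad\text{for some }U\in1+pR_p.
\]
By \eqref{conductor} again this tuple lies in $R$.
Let $F\in\Z[\tau]$ represent it.
Evaluation at $x=1$ is a ring homomorphism $R_p\to\Z/p^k\Z$, so $F(1)\equiv U(1)F_0(1)\bmod p^k$.
\end{proof}

To reach the exponent $2k+1$ we need to handle units that are slightly further from $1$.

\begin{lemma}\label{lemHigh}
If $\nu\leq p-3$ and $i\geq2$, then $1+(p/\tau_i)A_i^+\subseteq\cE_i\cdot(1+pA_i^+)$.
\end{lemma}

\begin{proof}
For $u$ in the left side we have
\[
v(u-1)\geq1-\frac2{p(p-1)}>\frac{p-2}{p-1}\geq\frac1{p-1}.
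\]
Hence $v(\log u)=v(u-1)$, and $\log u$ is a real element of $\varpi^{p-2}A_i$.
By Lemma~\ref{lemLog} its components in $W_2,\ldots,W_i$ lie in $\log\cE_i$.
Its component $h$ in $A_1$ is real and divisible by $\varpi^{p-2}$.
A nonzero real element of $A_1$ is exactly divisible by an even power of $\varpi$, so $p\mid h$.
Now \eqref{logtest} gives $u\exp(-h)\in\cE_i$.
\end{proof}

It remains to treat the level $i=1$.
Let $p\geq5$.
Sending $\omega_1$ to the truncated exponential $e^t$ gives an isomorphism $\Z[\omega_1]/(p)\to\mathbb F_p[t]/(t^{p-1})$.
It takes $\tau_1$ to a unit times $t^2$, and it turns $\sigma_a$ into $t\mapsto at$.
The image of an $\alpha\in\cO_1$ prime to $p$ is a nonzero constant times $\exp\bigl(\sum_r\kappa_r(\alpha)t^r\bigr)$.
Hence
\begin{equation}\label{kappa}
\kappa_r(\alpha\beta)=\kappa_r(\alpha)+\kappa_r(\beta),\qquad\kappa_r(\sigma_a\alpha)=a^r\kappa_r(\alpha).
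\end{equation}
For $\alpha,\beta\in\cO_1$ prime to $p$ we also see that
\begin{equation}\label{exact}
\tau_1^{(p-3)/2}\parallel\alpha-\beta\iff
\begin{cases}
\alpha\equiv\beta\bmod\tau_1,\\
\kappa_r(\alpha)=\kappa_r(\beta)\text{ for all }r<p-3,\\
\kappa_{p-3}(\alpha)\neq\kappa_{p-3}(\beta).
\end{cases}
\end{equation}
From $\gamma_\ell(e^t)=\sinh(\ell t/2)/\sinh(t/2)$ we get Kummer's formula
\begin{equation}\label{kummer}
\kappa_r\bigl(\gamma_\ell(\omega_1)\bigr)\equiv\frac{(\ell^r-1)B_r}{r\cdot r!}\bmod p.
\end{equation}

\begin{lemma}\label{lemUnits}
Suppose that $r$ is even, $2\leq r\leq p-3$ and $p\nmid B_r$.
Then there is a unit $\eta_r\equiv1\bmod\tau_1$ of $\cO_1$ with $\kappa_r(\eta_r)\neq0$ and $\kappa_s(\eta_r)=0$ for all $s\neq r$.
\end{lemma}

\begin{proof}
Let $\ell>0$ be an odd primitive root mod $p$, and put $\eta=\gamma_\ell(\omega_1)^{p-1}$.
Then $\eta\equiv1\bmod\tau_1$, and $\kappa_r(\eta)\neq0$ by \eqref{kummer}.
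Take $\eta_r=\prod_{a=1}^{p-1}\sigma_a(\eta)^{a^{p-1-r}}$.
By \eqref{kappa} we have $\kappa_s(\eta_r)=\kappa_s(\eta)\sum_aa^{s-r}$, and the last sum is $-1$ mod $p$ for $s=r$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAll}]
We show that $c(p)=2+\lfloor\nu/(p-1)\rfloor$ works.
Let $j\geq c(p)$, so that $(j-1)(p-1)>\nu$.
For $F_0=\tau+p^j$ we have
\[
F_0(\omega_i)/\tau_i=1+p^j/\tau_i\in1+p^{j-1}A_i^+.
\]
Lemma~\ref{lemLift} gives an $F$ with $N_i(F(\omega_i))=\pm p$ for all $i\leq k$ and $F(1)\equiv wp^j\bmod p^k$, where $p\nmid w$.
By Lemma~\ref{lemAdjust}, every element of $\cA(p^k)$ with $b=2k+j$ is a determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOdd}]
Zero is a determinant.
Lemma~\ref{lemAdjust} with $F=1$ gives the values with $b=0$, and with $F=\tau$ it gives those with $b\geq3k$.
When $k=2$ this leaves only $b=2k+1$.
The same is true when $\lambda_p\leq p-3$, since then $\nu\leq p-3$ and we may take $c(p)=2$ in the previous proof.
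This proves (b), and reduces (a) to the case $b=2k+1$.

Suppose that $p$ is not a Wolstenholme prime.
Put $\eta=\eta_{p-3}$ if $p\geq5$ and $\eta=-1$ if $p=3$.
Then $\tau_1^{(p-3)/2}\parallel\eta-1$, by \eqref{exact} in the first case and trivially in the second.
So we can write
\[
\eta=1+pC(\omega_1)/\tau_1,\qquad C\in\Z[\tau],\qquad p\nmid C(1).
\]
If $k=2$, take $F=\tau+\Psi C$.
Then $F(1)=pC(1)$, $F(\omega_1)=\tau_1\eta$ and $F(\omega_2)=\tau_2$.

If $\lambda_p\leq p-3$, take $F_0=\tau+pC(1)$.
Then $F_0(\omega_1)/\tau_1\equiv\eta\bmod p$, and Lemma~\ref{lemHigh} applies to $F_0(\omega_i)/\tau_i$ for $i\geq2$.
So the hypotheses of Lemma~\ref{lemLift} hold with $j=1$ and $\beta_i=\tau_i$, and we let $F$ be the resulting polynomial.

In both cases $p\parallel F(1)$ and $N_i(F(\omega_i))=\pm p$ for $1\leq i\leq k$.
Lemma~\ref{lemAdjust} now gives all the values with $b=2k+1$.
\end{proof}

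For example, when $p=5$ we have $\tau_1^2=5\tau_1-5$, and the unit $1-\tau_1$ can serve as $\eta$, with $C=1-\tau$.
This gives $M_{25}\bigl(\tau+(1-\tau)\Psi\bigr)=5^5$.

\section{Proof of Theorem~\ref{thmWol}}\label{secWol}

We first show that the unit $\eta$ used above does not exist for a Wolstenholme prime.

\begin{lemma}\label{lemVanish}
If $p$ is a Wolstenholme prime, then $\kappa_{p-3}$ vanishes on $\cO_1^\times$.
\end{lemma}

\begin{proof}
The group $\mathcal C$ of real cyclotomic units is generated by $-1$ and the $\gamma_\ell(\omega_1)$ with $p\nmid\ell$.
By \eqref{kummer}, $\kappa_{p-3}$ vanishes on $\mathcal C$.
By \eqref{kappa} it then factors through the component of $(\cO_1^\times/\mathcal C)\otimes\Z_p$ on which the Galois group acts by the $(p-3)$rd power of the Teichm\"uller character.
By a theorem of Mazur and Wiles \cite{MW} (see \cite[Thm.~15.7]{Washington}), this component has the same order as the corresponding component of the $p$-part of the class group of $\Q(\omega_1)$.
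Kurihara \cite{Kurihara} proved that the latter is trivial for every $p$.
\end{proof}

We also need the following form of \cite[Lem.~2.4]{MP}.

\begin{lemma}\label{lemNorm}
For $B\in\Z[\tau]$ and $i\geq1$ we have $\Nm B(\omega_{i+1})\equiv B(\omega_i)\bmod p$.
\end{lemma}

\begin{proof}
The norm is the value at $x=\omega_{i+1}$ of $\prod_{s=0}^{p-1}B(\omega_1^sx)$.
This Laurent polynomial is congruent to $B(x)^p$, and so to $B(x^p)$, modulo $\varpi$.
Its coefficients are rational integers, so the congruence holds modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWol}]
\ref{Wa} By Lemma~\ref{lemSym} we have $p^{2k+1}m=M_{p^k}(F)$ for some $F\in\Z[\tau]$ with $F(1)\not\equiv2\bmod4$.
Then \eqref{factor} gives
\begin{equation}\label{shape}
F(1)=pc,\qquad F(\omega_i)=\tau_i\alpha_i,\qquad m=c\prod_{i=1}^kN_i(\alpha_i)^2,
\end{equation}
where $c\not\equiv2\bmod4$, and $c$ and the $\alpha_i\in\cO_i$ are prime to $p$.
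The polynomial $F-c\Psi$ vanishes at $x=1$, so $F=\tau B+c\Psi$ with $B\in\Z[\tau]$.
Thus $\alpha_2=B(\omega_2)$ and $\alpha_1=B(\omega_1)+cp/\tau_1$.
Lemma~\ref{lemNorm} now yields
\begin{equation}\label{first}
\tau_1^{(p-3)/2}\parallel\alpha_1-\Nm\alpha_2.
\end{equation}
By \eqref{exact}, $\kappa_{p-3}$ is nonzero on at least one of $\alpha_1$ and $\Nm\alpha_2$.
Call that element $\alpha$.
Then $m/N_1(\alpha)^2$ is $c$ times the square of an integer, which proves \eqref{simple}.

For a prime $q\neq p$, the automorphism $\sigma_q$ fixes every prime ideal above $q$.
So applying $\prod_{q\mid N_1(\alpha)}(\sigma_q-1)$ multiplicatively to $\alpha$ produces a unit.
From Lemma~\ref{lemVanish} and \eqref{kappa} we get
\[
\kappa_{p-3}(\alpha)\prod_{q\mid N_1(\alpha)}(q^{p-3}-1)\equiv0\bmod p.
\]
Hence some prime $q$ dividing $N_1(\alpha)$ has $q^2\equiv1\bmod p$, and $q^2\mid m$.

\vspace{1ex}
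\noindent
\ref{Wb} Suppose first that $k=2$.
The condition is necessary by \eqref{shape} and \eqref{first}.
Conversely, given $\alpha_1$ and $\alpha_2$, choose $B\in\Z[\tau]$ with $B(\omega_2)=\alpha_2$.
By \eqref{chain} and Lemma~\ref{lemNorm} we have $\alpha_1=B(\omega_1)+pC(\omega_1)/\tau_1$ for some $C\in\Z[\tau]$ with $p\nmid C(1)$.
Then $F=\tau B+\Psi C$ has $p\parallel F(1)$ and $F(\omega_i)=\tau_i\alpha_i$ for $i=1,2$, so Lemma~\ref{lemAdjust} applies.

Now suppose that $\lambda_p\leq p-3$.
For necessity take $F$ as in \eqref{shape}, and this time write $F=\tau B+pc$.
Then $\alpha_i=B(\omega_i)+cp/\tau_i$ for all $i$.
For $i\geq2$, Lemma~\ref{lemHigh} shows that $B(\omega_i)/\alpha_i$ is congruent mod $p$ to a unit of $\cO_i$.
Multiplying $\alpha_i$ by that unit does not change $N_i(\alpha_i)^2$, so we may assume that $\alpha_i\equiv B(\omega_i)\bmod p$ for $i\geq2$.
Then \eqref{chain} follows from Lemma~\ref{lemNorm}.

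For sufficiency choose $B\in\Z[\tau]$ with $B(\omega_k)=\alpha_k$.
Working downwards with \eqref{chain} and Lemma~\ref{lemNorm}, we find that
\[
\alpha_i\equiv B(\omega_i)\bmod p\quad(2\leq i\leq k),\qquad\alpha_1\equiv B(\omega_1)+cp/\tau_1\bmod p,
\]
for some integer $c$ prime to $p$.
Put $F_0=\tau B+pc$ and $\beta_i=\tau_i\alpha_i$.
The $\alpha_i$ are prime to $p$ because $m$ is.
So $F_0(\omega_i)/\beta_i$ lies in $1+pA_1^+$ for $i=1$, and in $1+(p/\tau_i)A_i^+$ for $i\geq2$.
Lemmas~\ref{lemHigh} and~\ref{lemLift} give an $F$ with $p\parallel F(1)$ and $N_i(F(\omega_i))=\pm pN_i(\alpha_i)$.
Again Lemma~\ref{lemAdjust} applies.

\vspace{1ex}
\noindent
\ref{Wc} Let $\alpha$ be as in \eqref{simple}.
After multiplying it by a unit $\gamma_\ell(\omega_1)$ we may assume that $\alpha\equiv1\bmod\tau_1$.
After multiplying it by powers of the units $\eta_r$ of Lemma~\ref{lemUnits} we may also assume that $\kappa_r(\alpha)=0$ for $r<p-3$.
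By Lemma~\ref{lemVanish} we still have $\kappa_{p-3}(\alpha)\neq0$.
Then \eqref{exact} shows that $\alpha_1=\alpha$ and $\alpha_2=\cdots=\alpha_k=1$ satisfy \eqref{chain}.
\end{proof}

Under \eqref{hyp}, the number $p^{2k+1}q^2$ is a determinant for infinitely many primes $q\equiv\pm1\bmod p$, and fails to be one for infinitely many others.
To see this, recall that every ray class of $\cO_1$ mod $p$ contains infinitely many prime ideals of degree one.
If such an ideal has norm $q$ and a generator congruent to $1+p/\tau_1\bmod p$, then \ref{Wb} applies.
If instead it has a generator congruent to $1\bmod p$, then $\kappa_{p-3}$ vanishes on all elements of norm $\pm q$ or $\pm 1$, and \eqref{simple} fails.

The invariant $\lambda_p$ entered the proofs only through the bound on $\nu(p)$.
A positive answer to the following would therefore remove the hypothesis \eqref{hyp} from both theorems.

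\begin{question}
Is $\nu(p)\leq p-3$ for every odd prime $p$?
\end{question}

\section{Proof of Theorem~\ref{thmTwo}}\label{secTwo}

We now take $p=2$, $n=2^k$ with $k\geq 2$, and $G=D_{2n}$.
For $i\geq2$ we define $\omega_i$, $\tau_i$, $\cO_i$ and $N_i$ as before.
Again $\tau_i$ generates the only prime of $\cO_i$ above $2$, and $N_i(\tau_i)=2$.
For $y=f(X)+Yg(X)$ and $F=ff^*-gg^*$, formula \eqref{detform} becomes
\begin{equation}\label{factorTwo}
\mathcal D(y)=F(1)F(-1)\prod_{i=2}^kN_i\bigl(F(\omega_i)\bigr)^2.
\end{equation}
The map $\mathcal D$ is multiplicative, and both it and \eqref{factorTwo} extend to $\Z_2[G]$.
The next lemma is from \cite{BP}.
We include a proof because we need it for $2$-adic coefficients.

\begin{lemma}\label{lemTwoNec}
For $y\in\Z_2[G]$, either $\mathcal D(y)\equiv1\bmod4$ or $2^{2k+4}\mid\mathcal D(y)$.
\end{lemma}

\begin{proof}
Write $F=F(1)+\tau B$ with $B\in\Z_2[\tau]$, so that $F(-1)=F(1)+4B(-1)$.
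If $F(1)$ is odd, then all the factors in \eqref{factorTwo} are odd and $\mathcal D(y)\equiv1\bmod4$.

Otherwise $F(1)$ and $F(-1)$ are even differences of squares, and so are multiples of $4$.
If $B(1)$ is even, then $\tau_i^2\mid F(\omega_i)$ for all $i\geq2$.
In this case $2^{4k}\mid\mathcal D(y)$, and $4k\geq2k+4$.

If $B(1)$ is odd, then one of $F(\pm1)$ is $4\bmod8$ and the other is $0\bmod8$.
A difference of odd squares is divisible by $8$, so $f(\pm1)$ and $g(\pm1)$ are all even.
Then $F(\pm1)/4$ are again differences of squares, and the even one is a multiple of $4$.
Hence $2^6\mid F(1)F(-1)$, and each of the $k-1$ squared norms contributes a further factor of $4$.
\end{proof}

\begin{lemma}\label{lemTwoFree}
Suppose that $2^bm\in\cS(G)$ with $m$ odd.
Then $2^b\delta\in\cS(G)$, where $\delta=\pm1$ and $\delta\equiv m\bmod4$.
\end{lemma}

\begin{proof}
We use the theory of locally free class groups, as in \cite[\S\S49--51]{CR}.
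Let $\mathcal D(y)=2^bm$, and put $I=\Z[G]\cap y\Z_2[G]$.
This is a right ideal of index $2^b$.
Its completion is $y\Z_2[G]$ at $2$ and $\Z_q[G]$ at each odd prime $q$, so it is locally free.

We have $\Q[G]\cong\Q^4\times\prod_{i=2}^k\mathrm{Mat}_2(\Q(\tau_i))$.
So for a maximal order $\mathfrak M\supseteq\Z[G]$, the reduced norm identifies $\Cl(\mathfrak M)$ with the product of the ordinary class groups of the $\cO_i$.
The reduced norm of $I\mathfrak M$ involves only primes above $2$, and these are principal.
Hence the class of $I$ lies in the kernel of $\Cl(\Z[G])\to\Cl(\mathfrak M)$.
This kernel is trivial by \cite{FKW}, so $I$ is stably free.
No factor of $\Q[G]$ is a totally definite quaternion algebra, and so $I$ is free by Jacobinski's cancellation theorem.

Write $I=z\Z[G]$.
Then $|\mathcal D(z)|=2^b$, and $z=yu$ for a unit $u$ of $\Z_2[G]$.
Lemma~\ref{lemTwoNec} gives $\mathcal D(u)\equiv1\bmod4$, and hence $\mathcal D(z)=2^b\delta$.
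\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTwo}]
By Lemma~\ref{lemTwoNec} it is enough to show that the stated values occur.
For odd $\ell>0$, take $g=\sum_{0<a<\ell/2}x^a$ and $f=1+g$.
Then $F=\gamma_\ell$, and \eqref{factorTwo} equals $(-1)^{(\ell-1)/2}\ell$.
Thus $1+4\Z\subseteq\cS(G)$.

Next take $f=3+2s-x$ and $g=2s-2$, with $s\in\Z$.
Then $F=(3+2s)\tau+16s$, so
\[
F(1)=16s,\qquad F(-1)=12(1+2s),\qquad\tau_i\parallel F(\omega_i)\quad(i\geq2).
\]
The determinant is therefore $2^{2k+4}\cdot3s(1+2s)$ times an odd square.
For each $e\geq0$, the choices $s=2^e$ and $s=-2^e$ give determinants exactly divisible by $2^{2k+4+e}$, and their odd parts differ mod $4$.
By Lemma~\ref{lemTwoFree}, both $2^{2k+4+e}$ and $-2^{2k+4+e}$ lie in $\cS(G)$.
Since $\cS(G)$ is closed under multiplication and contains $0$ and $1+4\Z$, it contains $2^{2k+4}\Z$.
\end{proof}

\begin{thebibliography}{99}

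\bibitem{BP}
T. Boerkoel and C. Pinner, \textit{Minimal group determinants and the Lind--Lehmer problem for dihedral groups}, Acta Arith. \textbf{186} (2018), no.~4, 377--395.

\bibitem{BHMT}
A. R. Booker, S. Hathi, M. J. Mossinghoff and T. S. Trudgian, \textit{Wolstenholme and Vandiver primes}, Ramanujan J. \textbf{58} (2022), 913--941.

\bibitem{CR}
C. W. Curtis and I. Reiner, \textit{Methods of Representation Theory}, Vol.~II, Wiley, New York, 1987.

\bibitem{FW}
B. Ferrero and L. C. Washington, \textit{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979), 377--395.

\bibitem{FKW}
A. Fr\"ohlich, M. E. Keating and S. M. J. Wilson, \textit{The class groups of quaternion and dihedral $2$-groups}, Mathematika \textbf{21} (1974), 64--71.

\bibitem{HHO}
W. Hart, D. Harvey and W. Ong, \textit{Irregular primes to two billion}, Math. Comp. \textbf{86} (2017), 3031--3049.

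\bibitem{Keating}
M. E. Keating, \textit{Class groups of metacyclic groups of order $p^rq$, $p$ a regular prime}, Mathematika \textbf{21} (1974), 90--95.

\bibitem{Kurihara}
M. Kurihara, \textit{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\mathbf Z$}, Compositio Math. \textbf{81} (1992), 223--236.

\bibitem{Laquer}
H. T. Laquer, \textit{Values of circulants with integer entries}, A Collection of Manuscripts Related to the Fibonacci Sequence, Fibonacci Assoc., Santa Clara, 1980, pp.~212--217.

\bibitem{Mahoney}
M. K. Mahoney, \textit{Determinants of integral group matrices for some nonabelian $2$-generator groups}, Linear and Multilinear Algebra \textbf{11} (1982), no.~2, 189--201.

\bibitem{MW}
B. Mazur and A. Wiles, \textit{Class fields of abelian extensions of $\mathbf Q$}, Invent. Math. \textbf{76} (1984), 179--330.

\bibitem{MP}
M. J. Mossinghoff and C. Pinner, \textit{Prime power order circulant determinants}, Illinois J. Math. \textbf{67} (2023), 333--362.

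\bibitem{MPelem}
M. J. Mossinghoff and C. Pinner, \textit{The integer group determinants for $\mathbb Z_p^n$}, arXiv:2609.21224 (2026).

\bibitem{Newman1}
M. Newman, \textit{On a problem suggested by Olga Taussky-Todd}, Illinois J. Math. \textbf{24} (1980), 156--158.

\bibitem{Newman2}
M. Newman, \textit{Determinants of circulants of prime power order}, Linear and Multilinear Algebra \textbf{9} (1980), 187--191.

\bibitem{Panraksa}
C. Panraksa, \textit{Integer group determinants for the metacyclic group $C_{p^2}\rtimes C_p$}, arXiv:2611.38870 (2026).

\bibitem{PPS}
B. Paudel, C. Pinner and C. Spencer, \textit{An integer group determinant need not be an integer subgroup determinant}, arXiv:2612.23856 (2026).

\bibitem{PinnerSmyth}
C. Pinner and C. Smyth, \textit{Integer group determinants for small groups}, Ramanujan J. \textbf{51} (2020), no.~2, 421--453.

\bibitem{Washington}
L. C. Washington, \textit{Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math., vol.~83, Springer, New York, 1997.

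\end{thebibliography}

\end{document}
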